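\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Randomization calibrates Bayesian hierarchical analyses of cluster-randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Posterior intervals from a misspecified model are widely thought to need a frequentist correction, and the known guarantees for them require the posterior to concentrate. We show that in a cluster-randomized trial (CRT), randomization and a normal random intercept supply the correction automatically. Consider a linear or logistic mixed model with an arbitrary prior on the regression function. Suppose that treatment has no effect or, in the linear case, shifts the outcome by a constant. We prove that the posterior tail probability of the treatment coefficient, computed in a window around the hypothesized value, is a valid $p$-value up to an explicit error. The error does not depend on the prior. With $M$ clusters it is $O(M^{-1/2})$ for a window of a fixed number of standard errors. The model may be wrong, its dimension is unrestricted, and its posterior need not converge. For bounded outcomes we deduce asymptotic coverage of credible intervals, uniformly over all priors on bounded regression functions. The window can be dropped for clipped Bayesian additive regression trees, and for models whose dimension is up to a constant multiple of $M$. The proof rests on a sharp isoperimetric inequality on the set of treatment allocations.
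\end{abstract}

\noindent\textbf{Keywords:} Bayesian causal inference $\cdot$ calibrated Bayes $\cdot$ model-robustness $\cdot$ covariate adjustment $\cdot$ random intercept $\cdot$ Bayesian additive regression trees

\section{Introduction}

A cluster-randomized trial (CRT) assigns treatment to whole clinics, schools or communities. It is usually analyzed with a mixed model, in which a random intercept absorbs the correlation within clusters. Bayesian versions of this analysis account for uncertainty in the variance components (Spiegelhalter, 2001). They also allow flexible covariate adjustment, for example by Bayesian additive regression trees (BART; Chipman et al., 2010; Spanbauer and Sparapani, 2021). The calibrated Bayes position of Rubin (1984) and Little (2006) asks that the resulting intervals have frequentist coverage as well. Since the working model is rarely believed, the central question is whether randomization is enough to secure this.

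Existing theory suggests that it is not. A misspecified posterior generally has the wrong spread (Kleijn and van der Vaart, 2012). Semiparametric Bernstein--von Mises theorems require the posterior to contract to the truth, with further conditions on the prior or its parametrization (Bickel and Kleijn, 2012; Ray and van der Vaart, 2020; Walker, 2023). Recent proposals therefore correct the posterior after sampling (Antonelli et al., 2022; Yiu et al., 2025), or replace the likelihood by a randomization distribution (Huch et al., 2025). For CRTs, Liu et al.\ (2025) add a cluster bootstrap variance to the posterior variance of a standardized estimator, and Liu et al.\ (2026) extend this to stepped-wedge designs. The variance theorem of Liu et al.\ (2025) assumes a smooth finite-dimensional model that contracts to the true regression faster than $M^{-1/4}$. Misspecification and BART are studied there by simulation, and high-dimensional covariates are left open.

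The closest positive results are frequentist. Under equal allocation, the model-based standard error remains valid for misspecified linear regression (Wang et al., 2019) and linear mixed models (Wang et al., 2026). These results concern a fixed number of covariates and a fit that converges.

The objective of this article is to show that the ordinary posterior is protected far more generally. We address three questions.
\begin{enumerate}
\item[Q1] Does a posterior probability of benefit control the type I error when the prior on the regression function is arbitrary?
\item[Q2] Do credible intervals have frequentist coverage without correct specification, posterior contraction or a Donsker condition?
\item[Q3] What are the limits of this protection?
\end{enumerate}
Theorems \ref{thm:main} and \ref{thm:int} answer the first two affirmatively. They assume only that the treatment part of the model is correct, along with explicit regularity conditions. We know of no earlier guarantee for the ordinary posterior that is uniform over priors on the regression function.

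Section 2 describes the designs and working models. Section 3 states the results, and Section 4 discusses their scope. All proofs are in the Supplementary Materials.

\section{Estimands and working models}

\subsection{Notation and setup}

There are $M\ge4$ clusters. Cluster $i$ has size $N_i$, covariates $X_i=(X_{ij})_j$, treatment $A_i\in\{0,1\}$, potential outcomes $Y_i(0),Y_i(1)$, and observed outcomes $Y_i=(Y_{ij})_j=Y_i(A_i)$. A bar denotes an average within a cluster. We code treatment as $Z_i=2A_i-1$. Unless stated otherwise, $Z$ is uniform on one of the sets
\[
\text{(D1)}\quad \Omega=\{-1,1\}^M,\qquad\qquad
\text{(D2)}\quad \Omega=\Big\{z\in\{-1,1\}^M:\sum_i z_i=0\Big\},\quad M\text{ even}.
\]
These are independent and complete randomization with equal allocation. For identically distributed clusters, the cluster-average and individual-average treatment effects (Kahan et al., 2023) are
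\[
\Delta_\omega=\E\big[\omega_i\{\bar Y_i(1)-\bar Y_i(0)\}\big]\big/\E(\omega_i),
\]
with $\omega_i=1$ and $\omega_i=N_i$, respectively.

\subsection{Bayesian hierarchical working models}

The working model treats clusters as independent given the parameters, with likelihoods
\begin{equation}\label{eq:model}
k_i(Y_i\mid \theta Z_i+\phi_i,\ \xi),\qquad \phi_1,\dots,\phi_M\ \text{independent }\mathcal N(0,t).
\end{equation}
Here $t$ is the between-cluster variance, and $\xi$ collects all other parameters. The two main examples are
\begin{align}
Y_{ij}&=f(X_{ij},N_i)+\theta Z_i+\phi_i+\epsilon_{ij},\quad \epsilon_{ij}\sim\mathcal N(0,\sigma^2),&\xi&=(f,\sigma^2),\label{eq:lin}\\
\logit\P(Y_{ij}=1)&=f(X_{ij},N_i)+\theta Z_i+\phi_i,&\xi&=f.\label{eq:log}
\end{align}
The parameters $\theta$, $t$ and $\xi$ have independent priors: densities $w$ and $\rho$, possibly improper, and a probability measure $\Pi$. The measure $\Pi$ may depend in any way on $M$, the covariates and the cluster sizes. We write $\Pi(\cdot\mid D)$ for the joint posterior.

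\medskip\noindent\textbf{Assumption 1 (Treatment effect).} For some $\theta_0$ there are $R_1,\dots,R_M$ such that $k_i(Y_i\mid\theta_0Z_i+b,\xi)=k_i(R_i\mid b,\xi)$ for all $b,\xi$, and $Z$ is independent of $(R_i,X_i,N_i)_{i\le M}$.

\medskip
In any model this holds with $\theta_0=0$ and $R_i=Y_i$ when treatment has no effect. In model \eqref{eq:lin} it holds with $R_{ij}=Y_{ij}-\theta_0Z_i$ when treatment adds $2\theta_0$ to every outcome. For independent clusters, it suffices that the shift holds in distribution given $(X_i,N_i)$. Both estimands then equal $2\theta_0$. The assumption places no restriction on the mean, variance or dependence of the outcomes, or on their association with cluster size.

\medskip\noindent\textbf{Assumption 2 (Variance prior).} The density $\rho$ is bounded and not identically zero. For some $\kappa\ge0$, the function $e^{\kappa t}\rho(t)$ is nondecreasing on $(0,\infty)$.

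\medskip
The flat prior has $\kappa=0$. The inverse-gamma prior $\operatorname{IG}(a,b)$ has $\kappa=(a+1)^2/(4b)$. A half-Cauchy prior on $\sqrt t$ qualifies once its density in $t$ is capped near zero.

Let $\ell_i(b;\xi,t)$ be the average of $k_i(R_i\mid b+\phi,\xi)$ over $\phi\sim\mathcal N(0,t)$.

\medskip\noindent\textbf{Assumption 3 (Bounded influence of one intercept).} Each $k_i(R_i\mid\cdot,\xi)$ is positive and bounded, and the posterior of $(\xi,t)$ given $\theta=\theta_0$ is proper. There is $B\ge1$ such that
\[
|\partial_b^k\ell_i|\le B^k\ell_i\qquad\text{for }k=1,2,3,\quad |b|\le1,\quad\text{and all }i,\xi,t.
\]

In the logistic model the derivative bound is automatic. The first three derivatives of $\expit$ are bounded in absolute value by $\expit$ itself. By Leibniz's rule, $B=\max_iN_i$ works for every $f$, every data set and all real $b$. In the linear model, Assumption 3 follows from the next condition, with $B$ depending only on $C_0$ (see Appendix 3).

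\medskip\noindent\textbf{Assumption 4 (Boundedness in the linear model).} For some $C_0\ge1$, $|R_{ij}|\le C_0$ and $N_i\le C_0$. Under $\Pi$, $|f|\le C_0$ and $C_0^{-1}\le\sigma^2\le C_0$.

\medskip
Any prior on $f$ meets this condition after its draws are clipped to $[-C_0,C_0]$.

\section{Leveraging randomization to calibrate the posterior}

\subsection{Posterior probabilities}

\begin{theorem}\label{thm:main}
Suppose Assumptions 1--3 hold, under design (D1) or (D2). Let $0<\delta\le1/(4B)$. Let $w$ be symmetric about $\theta_0$, nonincreasing in $|\theta-\theta_0|$, and zero for $|\theta-\theta_0|>\delta$. Put
\[
\varepsilon=8M(B\delta)^3+5B\delta+2\kappa\delta^2+2/M.
\]
Then, for every prior $\Pi$ and every $0<\alpha<1/2$,
\[
\P\big\{\Pi(\theta\le\theta_0\mid D)\le\alpha\big\}\ \le\ \expit\Big(\frac{\logit\alpha+8B\delta}{1+\varepsilon}\Big)\ \le\ \alpha+\varepsilon .
\]
The same holds for $\Pi(\theta\ge\theta_0\mid D)$. The bounds hold conditionally on $(R_i,X_i,N_i)_{i\le M}$.
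\end{theorem}

For fixed $B$ and $\kappa$, the error vanishes whenever $\delta=o(M^{-1/3})$. Such a window can be much wider than a standard error. If $\delta=K/\sqrt M$ with $K\ge1$, then $\varepsilon=O(K^3/\sqrt M)$. With $\theta_0=0$, this is a sceptical prior on the scale of the effects that the trial can detect. In the logistic model with bounded cluster sizes, the rule ``declare benefit if its posterior probability exceeds $0.975$'' then has type I error at most $0.025+O(M^{-1/2})$. This is true for every prior on $f$, including one that can interpolate the data.

The theorem also applies to a flat prior on $\theta$. If its posterior puts mass $m$ outside the window, conditioning on the window raises a probability by at most $m$. Hence $\P\{\Pi(\theta\le\theta_0\mid D)+m\le\alpha\}\le\alpha+\varepsilon$.

The mechanism is that treatment and the random intercept enter \eqref{eq:model} in the same position. The marginal likelihood therefore satisfies a heat equation in which $t$ is time. Integrating over $t$ makes it nearly superharmonic in the cluster intercepts, whatever $\Pi$ is. This property of a flat variance prior is familiar from shrinkage estimation (Stein, 1981; George et al., 2006). Our new step, Lemma \ref{lem:iso}, turns it into a sharp bound on the randomization distribution of the posterior odds. That step requires no normal approximation to the posterior.

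The next result covers unequal allocation. It also shows that, for a normally distributed dose, both the error and the window disappear.

\begin{proposition}\label{prop:des}
Suppose Assumptions 1--3 hold and $0<\alpha<1/2$.
\begin{enumerate}
\item[(a)] Let the $A_i$ be independent Bernoulli$(\pi)$, and code $Z_i=(A_i-\pi)/\sqrt{\pi(1-\pi)}$. Take $w$ and $\delta$ as in Theorem \ref{thm:main}, with $\delta|Z_i|\le1$ in both arms. Then the bound $\alpha+C\varepsilon^{1/4}$ holds, where $C$ depends only on $\alpha$ and $\pi$.
\item[(b)] Let the $Z_i$ be independent standard normal. Suppose that the derivative bound in Assumption 3 holds for all real $b$, that $w$ and $\rho$ are flat, and that the posterior is proper. Then $\P\{\Pi(\theta\le\theta_0\mid D)\le\alpha\}\le\alpha$ exactly, for every $M$ and every $\Pi$.
\end{enumerate}
\end{proposition}

\subsection{Credible intervals}

An interval must be computed without knowledge of $\theta_0$. Let $I_M$ be the equal-tailed $1-\alpha$ credible interval for $\theta$ in the linear model \eqref{eq:lin}. Let $\tilde\theta=M^{-1}\sum_iZ_i\bar Y_i$ be the unadjusted estimator, and write $\bar f=(\bar f_1,\dots,\bar f_M)$ for the cluster averages of $f$.

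\begin{theorem}\label{thm:int}
Suppose Assumptions 1, 2 and 4 hold, under design (D1) or (D2), with $\rho$, $C_0$ and $\theta_0$ fixed. The prior $\Pi$ and the law of the data may change with $M$. Then
\[
\liminf_{M\to\infty}\P(\theta_0\in I_M)\ge1-\alpha
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] The prior $\Pi$ is arbitrary, and $w(\theta)\propto(1-|\theta-\tilde\theta|/\delta_M)_+$, where $M^{1/2}\delta_M\to\infty$ and $M^{1/3}\delta_M\to0$.
\item[(b)] The density $w$ is fixed, bounded, positive and continuous, for example flat. The $(R_i,X_i,N_i)$ are independent, with $M^{-1}\sum_i\E\Var(\bar R_i\mid X_i,N_i)\ge v>0$. There are sets $\mathcal F_M$, which may depend on the covariates and cluster sizes, such that $\Pi(f\notin\mathcal F_M)\le e^{-c_1M}$ and $\{\bar f:f\in\mathcal F_M\}$ is covered by $e^{c_2M}$ Euclidean balls of radius $c_2\sqrt M$. Here $c_1,c_2>0$ are constants determined by $C_0$, $\rho$ and $v$.
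\end{enumerate}
In case (b), the length of $I_M$ is also $O_p(M^{-1/2})$.
\end{theorem}

Part (a) holds for all sequences of priors, and hence uniformly over priors. Its only departure from a standard analysis is to confine $\theta$ to a growing number of standard errors around the unadjusted estimate.

Part (b) concerns the unmodified posterior. Its entropy condition allows the dimension to grow in proportion to $M$. Appendix 3 verifies it, after clipping, for two families:
\begin{itemize}
\item every prior on a linear space of dimension at most $c_3M$, for a small constant $c_3>0$;
\item the BART prior of Chipman et al.\ (2010), with fixed numbers of trees and covariates.
\end{itemize}
Neither part assumes that the prior supports the true regression function, or that the posterior of $f$ has a limit.

\subsection{Sharpness and effect modification}

The window in Theorem \ref{thm:int}(a) cannot simply be removed, because a sufficiently rich prior can imitate the allocation itself.

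\begin{proposition}\label{prop:ce}
There are priors $\Pi$ and data satisfying Assumptions 1, 2 and 4 such that, with flat $w$ and $\rho$, the coverage of the $95\%$ credible interval tends to zero.
\end{proposition}

Under effect modification, the coefficient of a mixed model need not target either estimand (Kahan et al., 2023). Even with equal weights, least-squares adjustment for many covariates has a bias driven by leverage (Lei and Ding, 2021). A guarantee for all priors is therefore not to be expected. One can, however, keep the protection above and add the classical one.

Put $U_i(\Delta)=\omega_i(\bar Y_i-\Delta Z_i/2)$. Fit \eqref{eq:lin} to this single observation per cluster, with $f$ a function of $(X_i,N_i)$, a fixed $\sigma^2>0$, flat $w$, and a positive $\rho$ satisfying Assumption 2. Let $Q(\Delta)$ be the posterior probability of $\theta\le0$, and report
\[
\{\Delta:\ \alpha/2<Q(\Delta)<1-\alpha/2\}.
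\]
For the cluster-average effect, this is the credible interval for $2\theta$ based on cluster means. Under a constant shift, $U(\Delta_\omega)$ is independent of $Z$, so Theorem \ref{thm:int}(b) applies to it with $\theta_0=0$. For general effects we have the following Bayesian counterpart of results of Wang et al.\ (2019) and Su and Ding (2021).

\begin{proposition}\label{prop:het}
Consider design (D1) with independent, identically distributed clusters, bounded sizes and outcomes, and arbitrary treatment effects. Put $U_i=U_i(\Delta_\omega)$. Suppose $\Pi$ is supported on a fixed, uniformly bounded Donsker class. Suppose the posterior of $f$ concentrates in $L_2$ at some $f^*$ in the class, at any rate, and that $V^*=\E(U_i-f_i^*)^2>\sigma^2$. Then
\[
Q(\Delta_\omega)=\Phi\Big(-\frac{\sum_iZ_i(U_i-f_i^*)}{\sqrt{MV^*}}\Big)+o_p(1),
\]
which is asymptotically uniform on $(0,1)$.
\end{proposition}

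The limit $f^*$ need not be correct. If it equals $\E(U_i\mid X_i,N_i)$, the summand is proportional to the efficient influence function of $\Delta_\omega$ (Wang et al., 2024). The proposition also shows that the coverage $1-\alpha$ in Theorem \ref{thm:int} is attained.

\section{Discussion}

Fisher (1935) argued that randomization justifies the normal-theory analysis of an experiment. Our results extend that argument to Bayesian hierarchical models with arbitrary priors on the regression function. Under Assumption 1, an exact test could also be obtained by refitting the model on many re-randomizations (Rosenbaum, 2002). Theorem \ref{thm:main} shows that the posterior probability from a single fit already has asymptotically the right level. Two modeling choices deliver this: a free random-intercept variance, and a prior on it that does not fall too steeply.

Several limitations remain. The guarantees for all priors require Assumption 1. Under effect modification we have only Proposition \ref{prop:het}, which assumes that the posterior converges. The guarantees are inequalities, so a poor prior can give conservative intervals. The bound in Theorem \ref{thm:main} is explicit, but its constants are too large to be informative with a few dozen clusters, and we report no simulations. Finally, the proofs do not cover matched or covariate-constrained designs.

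\section*{References}
{\small
\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Antonelli, J., Papadogeorgou, G., and Dominici, F. (2022). Causal inference in high dimensions: a marriage between Bayesian modeling and good frequentist properties. \emph{Biometrics}, 78.

Bickel, P. J. and Kleijn, B. J. K. (2012). The semiparametric Bernstein--von Mises theorem. \emph{Ann. Statist.}, 40.

Bobkov, S. G., G\"otze, F., and Houdr\'e, C. (2001). On Gaussian and Bernoulli covariance representations. \emph{Bernoulli}, 7.

Chipman, H. A., George, E. I., and McCulloch, R. E. (2010). BART: Bayesian additive regression trees. \emph{Ann. Appl. Stat.}, 4.

Fisher, R. A. (1935). \emph{The Design of Experiments}. Oliver and Boyd.

Fukushima, M., Oshima, Y., and Takeda, M. (2011). \emph{Dirichlet Forms and Symmetric Markov Processes}. De Gruyter.

George, E. I., Liang, F., and Xu, X. (2006). Improved minimax predictive densities under Kullback--Leibler loss. \emph{Ann. Statist.}, 34.

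Huch, E., Feinberg, F., and Dempsey, W. (2025). Robust Bayesian inference of causal effects via randomization distributions. arXiv:2511.00676.

Kahan, B. C., Li, F., Copas, A. J., and Harhay, M. O. (2023). Estimands in cluster-randomized trials: choosing analyses that answer the right question. \emph{Int. J. Epidemiol.}, 52.

Kleijn, B. J. K. and van der Vaart, A. W. (2012). The Bernstein--von Mises theorem under misspecification. \emph{Electron. J. Stat.}, 6.

Lei, L. and Ding, P. (2021). Regression adjustment in completely randomized experiments with a diverging number of covariates. \emph{Biometrika}, 108.

Little, R. J. (2006). Calibrated Bayes: a Bayes/frequentist roadmap. \emph{Amer. Statist.}, 60.

Liu, R., Warren, J. L., Ohnishi, Y., Spiegelman, D., Hu, L., and Li, F. (2025). Calibrated Bayes analysis of cluster-randomized trials. arXiv:2511.20833.

Liu, R., Ohnishi, Y., Fang, X., Daniels, M. J., and Li, F. (2026). Calibrated Bayesian inference for overall and subgroup-specific causal effects in stepped-wedge cluster-randomized trials. arXiv:2610.20858.

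Ray, K. and van der Vaart, A. W. (2020). Semiparametric Bayesian causal inference. \emph{Ann. Statist.}, 48.

Rosenbaum, P. R. (2002). Covariance adjustment in randomized experiments and observational studies. \emph{Statist. Sci.}, 17.

Rubin, D. B. (1984). Bayesianly justifiable and relevant frequency calculations for the applied statistician. \emph{Ann. Statist.}, 12.

Spanbauer, C. and Sparapani, R. (2021). Nonparametric machine learning for precision medicine with longitudinal clinical trials and Bayesian additive regression trees with mixed models. \emph{Stat. Med.}, 40.

Spiegelhalter, D. J. (2001). Bayesian methods for cluster randomized trials with continuous responses. \emph{Stat. Med.}, 20.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.}, 9.

Su, F. and Ding, P. (2021). Model-assisted analyses of cluster-randomized experiments. \emph{J. R. Stat. Soc. B}, 83.

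van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Walker, C. D. (2023). Parametrization, prior independence, and the semiparametric Bernstein--von Mises theorem for the partially linear model. arXiv:2306.03816.

Wang, B., Ogburn, E. L., and Rosenblum, M. (2019). Analysis of covariance in randomized trials: more precision and valid confidence intervals, without model assumptions. \emph{Biometrics}, 75.

Wang, B., Park, C., Small, D. S., and Li, F. (2024). Model-robust and efficient covariate adjustment for cluster-randomized experiments. \emph{J. Amer. Statist. Assoc.}, 119.

Wang, B., Harhay, M. O., Tong, J., Small, D. S., Morris, T. P., and Li, F. (2026). On the mixed-model analysis of covariance in cluster-randomized trials. arXiv:2112.00832.

Yiu, A., Fong, E., Holmes, C., and Rousseau, J. (2025). Semiparametric posterior corrections. \emph{J. R. Stat. Soc. B}, 87.
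\par}

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}\Large Supplementary Materials\end{center}

\section*{Preliminaries: notation and decomposition}

Unless stated otherwise, we condition on $(R_i,X_i,N_i)_{i\le M}$, so that only $Z$ is random. For a vector $b\in\mathbb R^M$ of cluster offsets, define
\[
p_t(b)=\int\prod_{i=1}^M\ell_i(b_i;\xi,t)\,\Pi(d\xi),\qquad p(b)=\int_0^\infty p_t(b)\rho(t)\,dt .
\]
These functions do not depend on $Z$. By Assumption 1, the posterior density of $s=\theta-\theta_0$ is proportional to $w(\theta_0+s)\,p(sZ)$. If $w$ is symmetric about $\theta_0$, then
\begin{equation}\label{eq:odds}
\Pi(\theta\le\theta_0\mid D)=\frac{g(-Z)}{g(Z)+g(-Z)},\qquad g(z)=\int_0^\infty w(\theta_0+s)\,p(sz)\,ds .
\end{equation}

Assumption 3 makes $p$ finite on $[-1,1]^M$ and justifies differentiation under the integrals there. By the product structure, each partial derivative of $p$ of order $k\le3$ is at most $B^kp$ in absolute value. The same holds for $p_t$. We write $\nabla^2$ for the Laplacian and $\mathbf 1$ for the vector of ones.

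\begin{lemma}\label{lem:heat}
On $[-1,1]^M$, we have $\nabla^2p\le2\kappa p$ and $-(\mathbf 1\cdot\nabla)^2p\le2MB^2p$.
\end{lemma}

\paragraph{Proof.} Each $\ell_i$ solves $\partial_t\ell_i=\frac12\partial_b^2\ell_i$. Hence $\partial_tp_t=\frac12\nabla^2p_t$ and $|\partial_tp_t|\le MB^2p_t/2$. For $\lambda>0$, Assumption 2 gives
\begin{equation}\label{eq:shift}
\int_0^\infty p_{t+\lambda}\,\rho(t)\,dt\le e^{\kappa\lambda}\int_0^\infty p_{t+\lambda}\,\rho(t+\lambda)\,dt\le e^{\kappa\lambda}p .
\end{equation}
Subtract $p$, divide by $\lambda$, and let $\lambda\downarrow0$. Dominated convergence gives the first claim. For the second, note that
\[
\frac{(\mathbf 1\cdot\nabla)^2\prod_i\ell_i}{\prod_i\ell_i}=\Big(\sum_i\frac{\ell_i'}{\ell_i}\Big)^2+\sum_i\Big\{\frac{\ell_i''}{\ell_i}-\Big(\frac{\ell_i'}{\ell_i}\Big)^2\Big\}\ge-2MB^2,
\]
and integrate over $(\xi,t)$. \hfill$\square$

\section*{Appendix 1. An isoperimetric inequality for allocations}

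Under (D1), let $\mathcal T$ be the set of the $M$ single-coordinate sign flips, and put $r=1/2$. Under (D2), let $\mathcal T$ be the set of transpositions of two coordinates, and put $r=1/M$. Define
\[
Lg(z)=r\sum_{\tau\in\mathcal T}\{g(\tau z)-g(z)\},\qquad z\in\Omega .
\]

\begin{lemma}\label{lem:iso}
Let $g>0$ on $\Omega$ and $\varepsilon_0,\eta\ge0$. Suppose that $Lg\le(1+\varepsilon_0)g$, and that $|\log g(\tau z)-\log g(z)|\le\eta$ for all $z$ and $\tau$. Then, for $x>0$,
\[
\P\Big\{\log\frac{g(Z)}{g(-Z)}\ge x\Big\}\le\expit\Big(-\frac{x-2\eta}{1+\varepsilon_0+\eta}\Big).
\]
\end{lemma}

The proof combines two classical tools. One is a covariance representation of the type studied by Bobkov et al.\ (2001). The other is the description of harmonic extension as an orthogonal projection (Fukushima et al., 2011). We prove the versions that we need.

\paragraph{A covariance identity.} If $\tau$ flips coordinate $i$, let $\Omega_\tau=\{z\in\Omega:z_i=1\}$. If $\tau$ transposes $i<j$, let $\Omega_\tau=\{z\in\Omega:z_i=1,\ z_j=-1\}$. Let $L_\tau$ be the part of $L$ made of moves that involve neither of the coordinates of $\tau$. It acts on functions on $\Omega_\tau$, and $\mathcal A_\tau=I-L_\tau$ is symmetric and positive definite. Write $\langle\cdot,\cdot\rangle$ for the unweighted inner product on $\Omega_\tau$, and $d_\tau F(z)=F(z)-F(\tau z)$. We claim that
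\begin{equation}\label{eq:cov}
\Cov\{F(Z),G(Z)\}=\frac r{|\Omega|}\sum_{\tau\in\mathcal T}\langle d_\tau F,\ \mathcal A_\tau^{-1}d_\tau G\rangle .
\end{equation}

The moves connect $\Omega$, so $-LH=G-\E G$ has a solution $H$. Summation by parts gives
\[
\Cov(F,G)=\E\{F\cdot(-LH)\}=\frac r{|\Omega|}\sum_\tau\langle d_\tau F,\ d_\tau H\rangle .
\]
Since $\mathcal T$ is closed under conjugation, $L$ commutes with each $\tau$. Thus $a=d_\tau H$, viewed on all of $\Omega$, satisfies $-La=d_\tau G$ and $a(\tau z)=-a(z)$.

It remains to check that $-La=\mathcal A_\tau a$ on $\Omega_\tau$. Under (D1), the move $\tau$ contributes $-2ra=-a$ to $La$. Under (D2), the move $\tau$ contributes $-2a/M$. Exactly $M-2$ further transpositions involve $i$ or $j$ and change $z$. Each of them makes $z_i=z_j$, where $a$ vanishes, and so contributes $-a/M$. The total is again $-a$. This proves \eqref{eq:cov}.

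\paragraph{A strengthened Cauchy--Schwarz inequality.} Fix $\tau$ and write $\mathcal A=\mathcal A_\tau$. Let $u,\tilde u$ be positive functions on $\Omega_\tau$ with $\mathcal Au\ge0$ and $\mathcal A\tilde u\ge0$, and let $\lambda>0$. Suppose that $\mu$ is supported on $S=\{\tilde u\le\lambda u\}$ and that $\tilde\mu$ is supported on $\tilde S=\{u\le\lambda\tilde u\}$. We claim that
\begin{equation}\label{eq:cs}
|\langle\mu,\mathcal A^{-1}\tilde\mu\rangle|\le\lambda\,\langle\mu,\mathcal A^{-1}\mu\rangle^{1/2}\langle\tilde\mu,\mathcal A^{-1}\tilde\mu\rangle^{1/2}.
\end{equation}

Use the inner product $[a,b]=\langle a,\mathcal Ab\rangle$, with norm $\|\cdot\|$. Let $P_S$ be the orthogonal projection onto $\mathcal H_S=\{a:\mathcal Aa=0\text{ off }S\}$. The orthogonal complement of $\mathcal H_S$ is $\{a:a=0\text{ on }S\}$, so $P_Sa=a$ on $S$.

We need the following maximum principle. If $y>0$, $\mathcal Ay\ge0$ and $|a|\le y$ on $S$, then $|P_Sa|\le y$ everywhere. Otherwise, for one choice of sign, $\pm P_Sa-y$ has a positive maximum at a point outside $S$. At that point $\mathcal A(\pm P_Sa-y)>0$. But there this quantity equals $-\mathcal Ay\le0$, a contradiction. The same principle holds for $\tilde S$.

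Now suppose $|a|\le u$. Then $|a|\le\lambda\tilde u$ on $\tilde S$, so $|P_{\tilde S}a|\le\lambda\tilde u$ everywhere. On $S$ this is at most $\lambda^2u$, so $|P_SP_{\tilde S}a|\le\lambda^2u$ everywhere. Every eigenvalue of $P_SP_{\tilde S}$ therefore has modulus at most $\lambda^2$.

On $\mathcal H_S$ this operator is self-adjoint, and $[a,P_SP_{\tilde S}a]=\|P_{\tilde S}a\|^2$. Hence $\|P_{\tilde S}a\|\le\lambda\|a\|$ for $a\in\mathcal H_S$. Take $a=\mathcal A^{-1}\mu\in\mathcal H_S$ and $b=\mathcal A^{-1}\tilde\mu\in\mathcal H_{\tilde S}$. Then $|[a,b]|=|[P_{\tilde S}a,b]|\le\lambda\|a\|\,\|b\|$, which is \eqref{eq:cs}.

\paragraph{Proof of Lemma \ref{lem:iso}.} Put $\tilde g(z)=g(-z)$, which satisfies the same hypotheses as $g$. At any $z\in\Omega_\tau$, the moves that change $z$ and are omitted from $L_\tau$ have total rate at most one. Each has $g(\tau'z)-g(z)\ge-\eta g(z)$. Hence $L_\tau g\le(1+\varepsilon_0+\eta)g$.

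Let $\beta=1/(1+\varepsilon_0+\eta)$, $u=g^\beta$ and $\tilde u=\tilde g^\beta$. By concavity, $L_\tau u\le\beta g^{\beta-1}L_\tau g\le u$. So $\mathcal A_\tau u\ge0$, and likewise $\mathcal A_\tau\tilde u\ge0$.

Let $\zeta=\log(g/\tilde g)$, $F=1\{\zeta\ge x\}$ and $G=1\{\zeta\le-x\}$. Since $\zeta$ is odd and $x>0$, these events are disjoint and have the same probability $y$. A move changes $\zeta$ by at most $2\eta$. Thus $d_\tau F$ is supported on $\{\zeta\ge x-2\eta\}$, and $d_\tau G$ on $\{\zeta\le-x+2\eta\}$. So \eqref{eq:cs} applies to them with $\lambda=e^{-\beta(x-2\eta)}$.

Sum over $\tau$, apply the Cauchy--Schwarz inequality, and use \eqref{eq:cov} three times:
\[
y^2=|\Cov(F,G)|\le\lambda\{\Var(F)\Var(G)\}^{1/2}=\lambda y(1-y).
\]
Therefore $y\le\lambda/(1+\lambda)$. \hfill$\square$

\section*{Appendix 2. Calibration of posterior probabilities}

\paragraph{Proof of Theorem \ref{thm:main}.} We verify the hypotheses of Lemma \ref{lem:iso} for the function $g$ in \eqref{eq:odds}, with $\eta=4B\delta$ and $\varepsilon_0=\varepsilon-\eta$. The density $w$ is a mixture of uniform densities centered at $\theta_0$, with half-widths at most $\delta$. Both hypotheses are preserved by mixtures, and the bounds below increase with the half-width. So it suffices to treat $g(z)=\int_0^\delta p(sz)\,ds$.

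A move changes at most two coordinates of $sz$, each by $2s$. Along the connecting segment, $\log p$ changes by at most $4Bs\le1$. This proves the hypothesis involving $\eta$.

For the other hypothesis, expand $p$ to second order along each move. Let $e_i$ denote the $i$th unit vector. Under (D1), the displacement is $-2sz_ie_i$, and so
\[
L\{p(s\,\cdot)\}(z)\le-s\,z\cdot\nabla p+s^2\nabla^2p+8M(Bs)^3p,
\]
where $p$ and its derivatives are evaluated at $sz$.

Under (D2), there are $M^2/4$ moves that change $z$. They have displacements $-2s(e_i-e_j)$, where $z_i=1$ and $z_j=-1$. Each Taylor remainder is at most $(2s)^3(2B)^3e\,p/6$ in absolute value. After weighting by $r$, the remainders total at most $(8e/3)M(Bs)^3p\le8M(Bs)^3p$. The first-order terms again total $-s\,z\cdot\nabla p$. The second-order terms total
\[
\frac{2s^2}M\sum_{z_i=1,\ z_j=-1}(\partial_i-\partial_j)^2p=s^2\nabla^2p+\frac{s^2}M\big\{(z\cdot\nabla)^2p-(\mathbf 1\cdot\nabla)^2p\big\}.
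\]

Fix $z$ and write $\psi(s)=p(sz)$. Let $\chi=0$ under (D1) and $\chi=1$ under (D2). By Lemma \ref{lem:heat},
\[
Lg(z)\le\int_0^\delta\Big\{-s\psi'(s)+\frac{\chi s^2}M\psi''(s)\Big\}ds+\big\{2\kappa\delta^2+2B^2\delta^2+8M(B\delta)^3\big\}g(z).
\]
Integration by parts shows that the integral equals
\[
\Big(1+\frac{2\chi}M\Big)\{g(z)-\delta\psi(\delta)\}+\frac{\chi\delta^2}M\psi'(\delta).
\]
Since $|\psi'|\le MB\psi$ and $B\delta\le1$, this is at most $(1+2/M)g(z)$. Also $2B^2\delta^2\le B\delta$. Hence $Lg\le(1+\varepsilon_0)g$.

Lemma \ref{lem:iso} with $x=-\logit\alpha$ now gives the first inequality of the theorem. For the second, use $\expit'\le1/4$ and $|y|\expit'(y)\le1/e$. These show that the bound is at most
\[
\alpha+2B\delta+e^{-1}\log(1+\varepsilon)\le\alpha+\varepsilon .
\]
The other tail follows because $Z$ and $-Z$ have the same law. \hfill$\square$

\paragraph{Proof of Proposition \ref{prop:des}.} (a) We use Lindeberg's replacement method. The function $\zeta(z)=\log\{g(z)/g(-z)\}$ is defined whenever $\delta\max_i|z_i|\le1$. It satisfies $|\partial_i^k\zeta|\le C(B\delta)^k$ for $k=1,2,3$. Put $x=-\logit\alpha$ and $u=\varepsilon^{1/4}$. We may assume $u<\min(1,x/2)$, since otherwise the claim holds by enlarging $C$.

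Choose a smooth $H$ with $1\{y\ge x\}\le H(y)\le1\{y\ge x-u\}$ and $|H^{(k)}|\le Cu^{-k}$ for $k\le3$. Then $|\partial_i^3(H\circ\zeta)|\le C(B\delta/u)^3$. Replace the $Z_i$ one at a time by independent uniform signs, which have the same first two moments. By Taylor's theorem, $\E H\{\zeta(Z)\}$ changes in total by at most $CM(B\delta/u)^3\le Cu$. After the replacement, Theorem \ref{thm:main} bounds it by $\expit(u-x)+\varepsilon\le\alpha+u/4+\varepsilon$.

(b) Lemma \ref{lem:heat} now holds on all of $\mathbb R^M$, with $\kappa=0$. Fix any $\delta>0$ and let $g(z)=\int_0^\delta p(sz)\,ds$. Evaluate $g$ at $z_i=n^{-1/2}\sum_{l\le n}z_{il}$, and regard it as a function of the $Mn$ signs $z_{il}$.

The expansion for (D1) applies again, with displacements of size $2s/\sqrt n$. The remainders now total $O(n^{-1/2})\,p$. So Lemma \ref{lem:iso} applies with $\varepsilon_0$ and $\eta$ both $O(n^{-1/2})$. Let $n\to\infty$. The central limit theorem and the continuity of $\zeta$ give $\P\{\zeta(Z)>x\}\le\expit(-x)$ for normal $Z$ and all $x>0$. Fatou's lemma preserves this bound as $\delta\to\infty$. Finally, let $x\uparrow-\logit\alpha$. \hfill$\square$

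\section*{Appendix 3. Coverage of credible intervals}

In model \eqref{eq:lin}, put
\[
\gamma_i=(t+\sigma^2/N_i)^{-1},\qquad \Gamma=\sum_i\gamma_i,\qquad a_i=\gamma_i(\bar R_i-\bar f_i).
\]
Then $\ell_i(b;\xi,t)=m_i(\xi)\,\gamma_i^{1/2}\exp\{-\gamma_i(\bar R_i-\bar f_i-b)^2/2\}$. Under Assumption 4, $\gamma_i\le C_0^2$, and $m_i(\xi)$ is bounded above and away from zero. Hence Assumption 3 holds, with propriety following from $M\ge4$ and the boundedness of $\rho$. We take $B$ large enough that $|a_i|\le B$ and $\gamma_i\le B$.

Let $\nu$ be the posterior of $(\xi,t)$ given $\theta=\theta_0$. It does not depend on $Z$, and
\[
J(s):=\frac{p(sZ)}{p(0)}=\int\exp(s\,a\cdot Z-s^2\Gamma/2)\,d\nu .
\]
Below, $|\cdot|$ is the Euclidean norm, and $C$ denotes constants that do not depend on $M$, $\Pi$ or $c_2$.

\begin{lemma}\label{lem:three}
The following bounds hold.
\begin{enumerate}
\item[(i)] $\int_{|s|\le M^{-1/2}}J(s)\,ds\ge2e^{-B/2}M^{-1/2}$.
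\item[(ii)] $\int\exp\{\lambda(|a|^2-\Gamma)/2\}\,d\nu\le\exp(\kappa\lambda+MB^3\lambda^2/2)$ for $\lambda\ge0$.
\item[(iii)] $\E e^{y\cdot Z}\le Ce^{|y|^2/2}$ whenever $\max_i|y_i|\le1$.
\end{enumerate}
\end{lemma}

\paragraph{Proof.} Part (i) follows from $J(s)+J(-s)\ge2e^{-s^2MB/2}$.

For (ii), consider $\sum_i\log\ell_i(0;\xi,t)$ as a function of $t$. Its derivative is $(|a|^2-\Gamma)/2$. Its second derivative is $\sum_i(\gamma_i^2/2-\gamma_ia_i^2)\ge-MB^3$. So increasing $t$ by $\lambda$ multiplies the likelihood by at least $\exp\{\lambda(|a|^2-\Gamma)/2-MB^3\lambda^2/2\}$. Integrate against the prior and use \eqref{eq:shift}.

For (iii) under (D1), the expectation is $\prod_i\cosh y_i\le e^{|y|^2/2}$. Under (D2), this product is multiplied by $\P_y(\sum_iZ_i=0)/\P_0(\sum_iZ_i=0)$. Here $\P_y$ makes the signs independent, with $\P_y(Z_i=1)=\expit(2y_i)$. The denominator is at least $(2M)^{-1/2}$. The success probabilities are bounded away from zero and one, so Fourier inversion bounds the numerator by
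\[
\int_{-\pi}^{\pi}e^{-M\sin^2(u/2)/C}\,du\le CM^{-1/2}.\tag*{$\square$}
\]

\paragraph{Proof of Theorem \ref{thm:int}(a).} Write $\delta=\delta_M=K/\sqrt M$, so that $K\to\infty$. Let $d=\tilde\theta-\theta_0=Z\cdot\bar R/M$. Then $\E d^2\le2C_0^2/M$ under either design. Define
\[
w_0(s)=(1-|s|/\delta)_+,\qquad w_1(s)=w_0(s-d).
\]
Theorem \ref{thm:main} applies to $w_0$, with $\varepsilon\to0$. It therefore suffices to show that $\int|w_1-w_0|J=o_p(\int w_0J)$. The two posteriors then merge in total variation.

Put $u=K^{-3/4}$. We have $|w_1-w_0|\le|d|/\delta=O_p(K^{-1})$. Where $w_0\ge u$, this gives $|w_1-w_0|\le O_p(K^{-1/4})\,w_0$.

With probability tending to one, $|d|\le u\delta$. On this event, the rest of the integral is at most $u$ times the integral of $J$ over $(1-u)\delta\le|s|\le(1+u)\delta$. By Lemma \ref{lem:three}(ii) and (iii),
\[
\E J(s)\le C\exp(\kappa s^2+MB^3s^4/2)\le C\qquad\text{for }|s|\le2\delta .
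\]
So this part is $O_p(u^2\delta)=O_p(K^{-1/2}M^{-1/2})$. By Lemma \ref{lem:three}(i), it is $o_p(\int w_0J)$. \hfill$\square$

\paragraph{Proof of Theorem \ref{thm:int}(b).} Probabilities here include the randomness of the outcomes. We show that, for every sequence $K\to\infty$,
\begin{equation}\label{eq:tail}
\int_{|s|>K/\sqrt M}J(s)\,ds=o_p(M^{-1/2}).
\end{equation}
By Lemma \ref{lem:three}(i) and the boundedness of $w$, the posterior mass of $|s|>K/\sqrt M$ then tends to zero. This gives the claim about length. Taking $K=\log M$ and using the continuity of $w$, the posterior merges in total variation with the one under a uniform prior on $|s|\le K/\sqrt M$. Theorem \ref{thm:main} then gives the coverage.

\emph{Step 1: restriction of the parameters.} Let $\mathcal G=\{(f,\sigma^2,t):f\in\mathcal F_M,\ t\le T\}$. Each $\gamma_i^{-1}$ is within constant factors of $1+t$. So the likelihood integrated over $s$ is at most $C^M(1+t)^{-(M-1)/2}$. Also $p(0)\ge C^{-M}$, because $\rho$ is bounded below on some compact interval. The contribution of $\mathcal G^c$ to $\int J$ is therefore at most
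\[
C^M\big\{e^{-c_1M}+(1+T)^{-(M-3)/2}\big\}.
\]
Fix $c_1$ and $T$ so that this is at most $e^{-M}$ for large $M$. On $\mathcal G$ we have $\gamma_i\ge\gamma_*:=1/(T+C_0)$.

\emph{Step 2: two uniform bounds.} Let $\mu_i=\E(\bar R_i\mid X_i,N_i)$, and let $\varsigma_i=\bar R_i-\mu_i$ be the noise. Take $c_2\le1$. The weights $\gamma_i$ are Lipschitz in $(t,\sigma^2)$. Hence, for large $M$, the vectors $a$ and $(\gamma_i(\mu_i-\bar f_i))_i$, as they range over $\mathcal G$, are each covered by $e^{2c_2M}$ balls of radius $Cc_2\sqrt M$.

Apply Hoeffding's inequality and a union bound to the centers, and the Cauchy--Schwarz inequality within the balls. With probability tending to one,
\begin{equation}\label{eq:unif}
\sup_{\mathcal G}|a\cdot Z|\le C\sqrt{c_2}\,M,\qquad
\sup_{\mathcal G}\Big|\sum_i\gamma_i(\mu_i-\bar f_i)\varsigma_i\Big|\le C\sqrt{c_2}\,M .
\end{equation}
For the first bound we condition on the outcomes $R$ and the baseline data. Under (D2), conditioning independent signs on $\sum_iZ_i=0$ multiplies the failure probability by at most $\sqrt{2M}$. For the second bound we condition on the baseline data alone.

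Also $|\varsigma|^2\ge vM/2$ with probability tending to one. If $c_2$ is small enough, the second bound in \eqref{eq:unif} then gives $a\cdot\varsigma\ge\gamma_*|\varsigma|^2/2$ on $\mathcal G$. Put $h=\gamma_*\varsigma/2$ and $q=\gamma_*^2v/8$. It follows that
\begin{equation}\label{eq:over}
|a-h|^2\le|a|^2-qM\qquad\text{on }\mathcal G .
\end{equation}
Neither $h$ nor the event \eqref{eq:over} depends on $Z$, and $q$ does not depend on $c_2$.

\emph{Step 3: moderate $s$.} Fix $s_0>0$ with $B^3s_0^2\le q/4$ and $s_0(B+\gamma_*C_0)\le1$. The contribution of $\mathcal G$ to $J(s)$ is $e^{s\,h\cdot Z}J_h(s)$, where
\[
J_h(s)=\int_{\mathcal G}\exp\{s(a-h)\cdot Z-s^2\Gamma/2\}\,d\nu .
\]
On the event \eqref{eq:over}, take the expectation over $Z$. For $|s|\le s_0$ and large $M$, Lemma \ref{lem:three}(ii) and (iii) give
\[
\E J_h(s)\le C\exp(-qMs^2/2+\kappa s^2+MB^3s^4/2)\le Ce^{-qMs^2/4}.
\]
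By Chebyshev's inequality, $|h\cdot Z|\le qK\sqrt M/8$ with probability $1-O(K^{-2})$. On that event, $e^{s\,h\cdot Z}\le e^{qMs^2/8}$ for $|s|\ge K/\sqrt M$. By Markov's inequality, the range $K/\sqrt M<|s|\le s_0$ contributes
\[
O_p\Big(M^{-1/2}\int_K^\infty e^{-qx^2/8}\,dx\Big)=o_p(M^{-1/2}).
\]

\emph{Step 4: large $s$.} Decrease $c_2$, if needed, so that $C\sqrt{c_2}\le s_0\gamma_*/4$ in \eqref{eq:unif}. For $|s|>s_0$, we then have $s\,a\cdot Z-s^2\Gamma/2\le-\gamma_*Ms^2/4$ on $\mathcal G$. This range contributes an exponentially small amount, which proves \eqref{eq:tail}. \hfill$\square$

\paragraph{Verification for linear spaces and BART.} Clipped functions from a linear space of dimension $k\ge1$ form a bounded VC-subgraph class of index at most $k+2$. For any probability measure, such a class is covered by $(C/c_2)^{Ck}$ balls of $L_2$ radius $c_2$ (van der Vaart and Wellner, 1996, Theorem 2.6.7). Give each individual in cluster $i$ mass $1/(MN_i)$. Jensen's inequality transfers the covering to $\bar f$. The entropy condition therefore holds when $k\le c_3M$ and $c_3$ is small.

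For BART, let $\mathcal F_M$ consist of the clipped forests with at most $k=\lfloor c_3M\rfloor$ leaves in total. The partitions that a forest induces on the sample are determined by its shape, its splitting variables, and the number of individuals in each leaf. There are at most $C^k\binom{CM+k}{k}$ possibilities. For each, the unclipped forests lie in a linear space of dimension at most $k$. The log covering number is thus at most $Cc_3M\log\{C/(c_2c_3)\}$, which is below $c_2M$ for small $c_3$.

In the BART prior, a node at depth $d$ splits with probability at most $(1+d)^{-\beta}$, where $\beta>0$. Among trees with $n$ splits there are at most $4^n$ shapes. In each, at most $2\sqrt n$ splits have depth below $\frac12\log_2n$. So for large $n$, the prior probability of $n$ splits is at most
\[
4^n\big(\tfrac12\log_2n\big)^{-\beta(n-2\sqrt n)} .
\]
This decays faster than any exponential. Hence $\Pi(f\notin\mathcal F_M)\le e^{-c_1M}$ for large $M$.

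\section*{Appendix 4. Sharpness and effect modification}

\paragraph{Proof of Proposition \ref{prop:ce}.} Take $N_i=1$, $R_i=0$ and $\sigma^2=0.01$, and let the covariates identify the clusters. Under $\Pi$, let $f_1=1$, and let $f_2,\dots,f_M$ be independent uniform signs. Write $V=t+\sigma^2$, and let $\varphi_V$ be the $\mathcal N(0,V)$ density. The posterior density of $(s,V)$ is proportional to
\[
\varphi_V(1+sZ_1)\,H(s,V)^{M-1},\qquad H(s,V)=\{\varphi_V(1-s)+\varphi_V(1+s)\}/2 .
\]
Now $H(1,0.01)>1.99$, whereas $H<1.8$ if $|s|\le1/2$ or $V\ge0.05$. Also $\varphi_V(1+sZ_1)H^4$ is integrable over $s\in\mathbb R$ and $V\ge0.01$. So the posterior concentrates on $\{|s|>1/2,\ V<0.05\}$.

On this set $H$ is even in $s$. The factor $\varphi_V(1+sZ_1)$ favors the sign $-Z_1$ by the ratio $e^{2|s|/V}\ge e^{20}$. For large $M$ and every allocation, more than $97.5\%$ of the posterior therefore lies on one side of $\theta_0$. \hfill$\square$

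\paragraph{Proof of Proposition \ref{prop:het}.} Given $f$ and $V=t+\sigma^2$, the posterior of $\theta$ is $\mathcal N\{Z\cdot(U-f)/M,\ V/M\}$. Choose $u_M\to0$ so that the posterior probability of $\|f-f^*\|_{L_2}\le u_M$ tends to one.

The functions $Z_i(f_i-f_i^*)$ have mean zero and form a Donsker class. By asymptotic equicontinuity, $Z\cdot(f-f^*)=o_p(\sqrt M)$ uniformly over $\|f-f^*\|_{L_2}\le u_M$. Moreover,
\[
\E\{Z_i(U_i-f_i^*)\}=\tfrac12\E\big[\omega_i\{\bar Y_i(1)-\bar Y_i(0)-\Delta_\omega\}\big]=0,
\]
and this variable has variance $V^*$.

Given $f$, the posterior density of $V$ is proportional to $V^{-(M-1)/2}e^{-S_f/(2V)}\rho(V-\sigma^2)$, where
\[
S_f=|U-f|^2-\{Z\cdot(U-f)\}^2/M .
\]
By the uniform law of large numbers, $S_f/M\to V^*$ in probability, uniformly over the same functions $f$. Since $\rho$ is bounded, and bounded away from zero near $V^*-\sigma^2$, the posterior of $V$ concentrates at $V^*$. Averaging $\Phi\{-Z\cdot(U-f)/\sqrt{MV}\}$ over the posterior gives the stated expansion. The central limit theorem gives its uniform limit. \hfill$\square$

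\end{document}
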